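\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Vis}{\mathcal{V}}
\newcommand{\Imp}{\mathcal{I}}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ut}{\widetilde{u}}
\newcommand{\pt}[1]{\paragraph{\textmd{\textit{#1}}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Gamma-convergence of non-local, non-convex approximations of higher order Sobolev and BV norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

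\begin{document}

\maketitle

\begin{abstract}
We study the functionals of Brezis, Seeger, Van Schaftingen and Yung with finite differences of arbitrary order $k$. We find all the non-zero exponents for which their lower limit controls the $k$-th derivatives of a measurable function. For each of these exponents we prove compactness, and Gamma-convergence to a local functional given by a cell formula. The results include vector valued maps and the case $p=1$.

The main tool is a stopping time argument for a dyadic functional.

\vspace{2ex}

\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 49J45, 46E35, 26B30, 39A70.
\end{abstract}

\section{Introduction}

This paper determines the variational limit of a family of non-local, non-convex functionals that measure the size of one level set of the $k$-th difference quotients of a function.

We fix positive integers $N$, $d$, $k$, and real numbers $p\geq 1$ and $\gamma\neq 0$. For a measurable function $u$ of $N$ variables with values in $\R^d$, and for $h\in\R^N\setminus\{0\}$ and $\lambda>0$, we set
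$$\Delta_hu(x):=u(x+h)-u(x),\qquad R^m_hu:=\frac{\Delta_h^mu}{|h|^m},\qquad t_\lambda(h):=\lambda|h|^{\gamma/p}.$$
We call the pair $(x,h)$ \emph{visible} for $u$ at level $\lambda$ if $|R^k_hu(x)|>t_\lambda(h)$. Sets of pairs are measured by
$$\nu_\lambda(E):=\lambda^p\iint_E|h|^{\gamma-N}\,dx\,dh=\iint_E t_\lambda(h)^p\,dx\,\frac{dh}{|h|^N}.$$
Given an open set $\Omega\subseteq\R^N$, let $\Omega_h$ be the set of points $x$ such that the segment $[x,x+kh]$ lies in $\Omega$, and let $E_\lambda(u,\Omega)$ be the set of visible pairs with $x\in\Omega_h$. Our functionals are
\begin{equation}\label{defn:F}
F_\lambda(u,\Omega):=\nu_\lambda(E_\lambda(u,\Omega)).
\end{equation}
The relevant limit is $\lambda\to\lambda_*$, where $\lambda_*:=+\infty$ if $\gamma>0$ and $\lambda_*:=0$ if $\gamma<0$.

To describe the limit functionals, let $\T$ be the space of symmetric $k$-linear maps from $(\R^N)^k$ to $\R^d$, with its Euclidean norm. For $A\in\T$ we write $Ax^k:=A(x,\ldots,x)$ and
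$$P_A(x):=\frac{Ax^k}{k!},\qquad \phi(A):=\int_{\s^{N-1}}|A\sigma^k|^p\,d\mathcal{H}^{N-1}(\sigma).$$
Note that $\phi^{1/p}$ is a norm on $\T$. If $g:\T\to[0,+\infty)$ is continuous and positively $p$-homogeneous, we set
$$I_g(u,\Omega):=\begin{cases}
\displaystyle\int_\Omega g(\nabla^ku)\,dx & \mbox{if $p>1$ and $\nabla^ku\in L^p(\Omega)$},\\[2ex]
\displaystyle\int_\Omega g\Big(\frac{d\nabla^ku}{d|\nabla^ku|}\Big)\,d|\nabla^ku| & \mbox{if $p=1$ and $\nabla^ku$ is a finite measure}.
\end{cases}$$
Here $u\in L^1_\loc(\Omega)$ and derivatives are distributional. For all other measurable functions we set $I_g(u,\Omega):=+\infty$.

\pt{Previous literature and open problems}

For $k=d=1$ and convex $\Omega$, the functionals (\ref{defn:F}) are those of Brezis, Seeger, Van Schaftingen and Yung~\cite{BSVY}. They include the earlier cases $\gamma=-p$ from~\cite{N06} and $\gamma=N$ from~\cite{BVY}. The first order theory is by now well developed.

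\begin{itemize}
\item (The case $\gamma=-p$) Bourgain and Nguyen~\cite{BN} showed that the lower limit of $F_\lambda$ controls the gradient. Nguyen~\cite{N11} proved Gamma-convergence, and the constant in the limit was computed in~\cite{AGMP}.

\item (The case $\gamma>0$) Gobbino and Picenni~\cite{GP} bounded the Gamma-liminf from below by a multiple of the Sobolev norm or of the total variation.

\item (Recent developments) Lower bounds for $\gamma\leq-1$ are due to Picenni~\cite{Pi} and to Lin, Yang, Yang, Yuan and Zhang~\cite{L2}. Gamma-convergence is treated in~\cite{L1,L2}. Estimates for truncated first differences are proved in~\cite{DYYZ}, and lower bounds in metric measure spaces in~\cite{DHYYZ}.
\end{itemize}

Less is known when $k\geq 2$. Convex non-local functionals are studied in~\cite{BIK,FKR}, and non-convex ones with second differences in~\cite{CLL}. The closest work is that of Hu, Li, Yang, Yuan and Zhang~\cite{HLYYZ}, who characterize higher order Sobolev spaces through the \emph{supremum} of $F_\lambda(u,\R^N)$ over all $\lambda$, and compute the pointwise limit for functions in those spaces. A bound on the supremum is a weak type estimate, and it involves all levels at once. The following questions concern what can be read from one level at a time.

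\begin{question}\label{q1}
If $u$ is measurable and $\liminf_{\lambda\to\lambda_*}F_\lambda(u,\R^N)=0$, does $u$ coincide almost everywhere with a polynomial of degree less than $k$?
\end{question}

\begin{question}\label{q2}
Is there $c>0$ such that $\liminf_{\lambda\to\lambda_*}F_\lambda(u,\Omega)\geq c\,I_\phi(u,\Omega)$ for every measurable $u$?
\end{question}

\begin{question}\label{q3}
Does $F_\lambda$ Gamma-converge as $\lambda\to\lambda_*$, and what is the limit?
\end{question}

For $k=d=1$ these problems were posed in~\cite[Section~9]{Br} and~\cite[Section~7]{BSVY}. To our knowledge, all three were open for every $k\geq 2$, and the last one also for $k=1$ and $d\geq 2$.

\pt{Our contribution}

We answer the three questions for all $k$, $d$, $p$ and all $\gamma\neq 0$, the third one on bounded Lipschitz sets. We call $\gamma$ \emph{admissible} if $\gamma>0$ or $\gamma\leq-1$. A sequence $\{u_n\}$ is \emph{locally bounded in measure} if $\sup_n|\{|u_n|>s\}\cap K|\to 0$ as $s\to+\infty$, for every compact set $K\subseteq\Omega$.

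\begin{thm}[Compactness and estimate from below]\label{thm:lower}
Let $\gamma$ be admissible, let $\Omega\subseteq\R^N$ be open, let $\lambda_n\to\lambda_*$, and let $u_n:\Omega\to\R^d$ be measurable.
\begin{enumerate}
\item If $\{u_n\}$ is locally bounded in measure and $\sup_nF_{\lambda_n}(u_n,\Omega)<+\infty$, then a subsequence converges almost everywhere.
\item If $u_n\to u$ locally in measure, then
$$\liminf_{n\to+\infty}F_{\lambda_n}(u_n,\Omega)\geq c_{k,\gamma}\,I_\phi(u,\Omega),\qquad c_{k,\gamma}:=\frac{\log 2}{k^2\,2^{|\gamma|+1}}.$$
\end{enumerate}
\end{thm}

Constant sequences give a positive answer to Questions~\ref{q1} and~\ref{q2}. To answer Question~\ref{q3} we introduce a cell problem. For $u:\R^N\to\R^d$ and $B\subseteq\R^N$, let $G_\lambda(u,B)$ be the $\nu_\lambda$-measure of the set of all pairs that are visible at level $\lambda$ and have $x\in B$. We define
\begin{equation}\label{defn:f}
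f(A):=\inf\frac{G_1(P_A+w,Q)}{|Q|},
\end{equation}
where $Q$ ranges over cubes of any size and orientation, and $w$ over the $Q$-periodic functions in $L^p_\loc(\R^N;\R^d)$.

\begin{thm}[Gamma-convergence]\label{thm:main}
Let $\gamma$ be admissible. Then $f$ is continuous, positively $p$-homogeneous, and satisfies $c_{k,\gamma}\phi\leq f\leq\phi/|\gamma|$. Moreover, the following statements hold.
\begin{enumerate}
\item If $\Omega$ is any open set, $\lambda_n\to\lambda_*$, and $u_n\to u$ locally in measure, then
$$\liminf_{n\to+\infty}F_{\lambda_n}(u_n,\Omega)\geq I_f(u,\Omega).$$
\item If $\Omega$ is a bounded Lipschitz open set and $I_f(u,\Omega)<+\infty$, then there exist $u_\lambda\to u$ in $L^p(\Omega)$ such that $F_\lambda(u_\lambda,\Omega)\to I_f(u,\Omega)$ as $\lambda\to\lambda_*$.
\end{enumerate}
\end{thm}

On bounded Lipschitz sets, therefore, $F_\lambda$ Gamma-converges to $I_f$ with respect to convergence in measure, and in $L^q$ for every $q\in[1,p]$.

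\begin{rmk}[The remaining exponents]
Let $-1<\gamma<0$, and let $u$ be a finite linear combination of characteristic functions of cubes. The set where $\Delta^k_hu\neq 0$ has measure at most $C_u\min\{|h|,1\}$, and $\min\{|h|,1\}|h|^{\gamma-N}$ is integrable. Hence $F_\lambda(u,\R^N)=O(\lambda^p)$. Thus Questions~\ref{q1} and~\ref{q2} have a negative answer in this range, and by density the Gamma-limit is identically zero. The admissible range is therefore the same for every $k$.
\end{rmk}

\begin{rmk}[Toward the value of $f$]
We do not solve the cell problem explicitly. The function $f$ is invariant under orthogonal transformations of the domain and of the target. It is thus a multiple of $\phi$ when $N=1$ or $k=d=1$. We do not know whether this is true in general, or whether $f$ is convex. We also do not construct recovery families in unbounded or irregular open sets.
\end{rmk}

\pt{Overview of the technique}

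The starting point is the key idea of~\cite{GP}. There the energy is written as an average of dyadic functionals. The increment of $u$ on an interval is then estimated by bisecting until one reaches the ``important'' intervals, which are not visible but have a visible half.

A difference quotient of order $k$ does not split into two disjoint halves. It is instead a convex combination of $k+1$ overlapping quotients with half the step, by the classical two-scale relation for B-splines. So the dyadic quotients form a martingale along a random walk, and we replace the partition into important intervals by a stopping time. The outcome is estimate (\ref{est:key}), an $L^p$ bound for the truncated quotients that holds uniformly at every scale. Theorem~\ref{thm:lower} follows from it.

For Theorem~\ref{thm:main} we must change the boundary values of a sequence at a small cost. A cut-off function produces differences of all orders below $k$. We control them by inserting (\ref{est:key}) into a pointwise version of Marchaud's inequality (for the classical one see~\cite[Chapter~2]{DL}). We conclude with the blow-up method of~\cite{FM}, treating the singular part as in~\cite{ADM}.

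\pt{Comparison with the first order arguments}

The proofs in~\cite{BN,N11,AGMP,GP} use the ordering of the real line, through level sets, truncations, maxima and minima, or rearrangements. These operations do not decrease differences of order $k\geq 2$, and (\ref{est:key}) is our substitute for them. First order estimates of the same kind as (\ref{est:key}) appear in~\cite{DYYZ}.

\pt{Structure of the paper}

Section~\ref{sec:dyadic} is devoted to the dyadic functional, and section~\ref{sec:lower} to Theorem~\ref{thm:lower}. We study the cell problem in section~\ref{sec:cell} and prove Theorem~\ref{thm:main} in section~\ref{sec:main}. From now on $\gamma$ is admissible, $C$ denotes constants that depend only on $N,d,k,p,\gamma$, and
$$\A_H:=\{h\in\R^N:H/2<|h|\leq H\}.$$

\section{The dyadic functional}\label{sec:dyadic}

Let $u:\Omega\to\R^d$ be a Borel function, let $\lambda>0$, and let $x\in\Omega_h$. For $j\geq 0$ we set
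$$h_j:=2^{-j}h,\qquad t_j:=t_\lambda(h_j).$$
A \emph{node} of generation $j$ is an integer $i$ with $0\leq i\leq k(2^j-1)$. It stands for the pair $(x+ih_j,h_j)$, whose segment is contained in $[x,x+kh]$. Its \emph{children} are the nodes $2i,2i+1,\ldots,2i+k$ of generation $j+1$. The only node of generation $0$ is the \emph{root}.

Let $\Vis_j$ be the set of nodes of generation $j$ whose pair is visible. The \emph{dyadic functional} is
$$DF_\lambda(u,x,h):=\sum_{j=0}^\infty\frac{t_j^p}{2^j}\,|\Vis_j|.$$
We compare it with the \emph{truncated quotient}
$$T_\lambda u(x,h):=\begin{cases}
\min\{|R^k_hu(x)|,\,t_\lambda(h)\} & \mbox{if }\gamma>0,\\
|R^k_hu(x)| & \mbox{if $\gamma\leq-1$ and $(x,h)$ is visible},\\
0 & \mbox{if $\gamma\leq-1$ and $(x,h)$ is not visible}.
\end{cases}$$

\begin{prop}[Average of the dyadic functional]\label{prop:average}
For every $H>0$,
$$\int_{\A_H}\frac{dh}{|h|^N}\int_{\Omega_h}DF_\lambda(u,x,h)\,dx\leq k\,F_\lambda(u,\Omega).$$
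\end{prop}

\begin{prop}[Cost of a difference quotient]\label{prop:stop}
For every $h\neq 0$ and every $x\in\Omega_h$,
$$T_\lambda u(x,h)^p\leq k\,2^{|\gamma|+1}DF_\lambda(u,x,h).$$
\end{prop}

Together they show that, for all $H>0$ and $\lambda>0$,
\begin{equation}\label{est:key}
\int_{\A_H}\frac{dh}{|h|^N}\int_{\Omega_h}T_\lambda u(x,h)^p\,dx\leq k^2\,2^{|\gamma|+1}F_\lambda(u,\Omega).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:average}}

Let $m(h)$ be the measure of $\{x:(x,h)\in E_\lambda(u,\Omega)\}$. Generation $j$ has at most $k2^j$ nodes, and each of them is visible for a set of points $x\in\Omega_h$ of measure at most $m(h_j)$. Since $dh/|h|^N$ is invariant under dilations, the integral is at most
$$k\sum_{j=0}^\infty\int_{\A_H}t_\lambda(h_j)^p\,m(h_j)\frac{dh}{|h|^N}=k\int_{0<|h|\leq H}t_\lambda(h)^p\,m(h)\frac{dh}{|h|^N}\leq k\,F_\lambda(u,\Omega).\qed$$

\subsection{Proof of Proposition~\ref{prop:stop}}

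\pt{The martingale}

Let $r(j,i):=R^k_{h_j}u(x+ih_j)$. Iterating the identity $\Delta_{2h}u(y)=\Delta_hu(y)+\Delta_hu(y+h)$ we find
$$r(j,i)=\sum_{l=0}^k2^{-k}\binom{k}{l}\,r(j+1,2i+l).$$
Let $X_0:=0$ and $X_{j+1}:=2X_j+\xi_{j+1}$, where the $\xi_j$ are independent and each is a sum of $k$ independent fair bits. Then $r(j,X_j)$ is a martingale. By optional stopping and Jensen's inequality, every bounded stopping time $\tau$ satisfies
\begin{equation}\label{est:stop}
|R^k_hu(x)|^p\leq\mathbb{E}\,|r(\tau,X_\tau)|^p.
\end{equation}
Moreover, $X_j$ is a sum of $k$ independent variables that are uniform on $\{0,\ldots,2^j-1\}$. Hence $\mathbb{P}(X_j=i)\leq 2^{-j}$ for every $i$.

\pt{Case $\gamma>0$}

If the root is visible, then $T_\lambda u(x,h)^p=t_0^p\leq DF_\lambda(u,x,h)$. So we assume that it is not visible.

We call a node \emph{important} if it has a visible child, and we denote by $\Imp_j$ the set of important nodes of generation $j$. A node has at most $\lfloor k/2\rfloor+1\leq k$ parents, so $|\Imp_j|\leq k|\Vis_{j+1}|$.

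Given $m\geq 1$, let $\tau$ be the first $j$ such that $X_j\in\Imp_j$ or $j=m$. The node $X_\tau$ is either the root or a child of a node that is not important. Therefore it is not visible, and (\ref{est:stop}) yields
$$|R^k_hu(x)|^p\leq\mathbb{E}\,t_\tau^p\leq t_m^p+\sum_{j=0}^\infty\frac{t_j^p}{2^j}|\Imp_j|\leq t_m^p+k\,2^{\gamma+1}\sum_{j=0}^\infty\frac{t_{j+1}^p}{2^{j+1}}|\Vis_{j+1}|.$$
Since $t_m\to 0$ as $m\to+\infty$, the conclusion follows.

\pt{Case $\gamma\leq-1$}

We can assume that the root is visible and that $DF_\lambda(u,x,h)$ is finite. Since $2^{-j}t_j^p=2^{-j(1+\gamma)}t_0^p\geq t_0^p$, only finitely many nodes are visible. Thus the first $j$ with $X_j\notin\Vis_j$ is a bounded stopping time $\tau\geq 1$. The node $X_{\tau-1}$ is visible, and hence
$$|R^k_hu(x)|^p\leq\mathbb{E}\,t_\tau^p\leq\sum_{j=0}^\infty t_{j+1}^p\,\mathbb{P}(X_j\in\Vis_j)\leq 2^{|\gamma|}DF_\lambda(u,x,h).\qed$$

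\section{Compactness and estimate from below}\label{sec:lower}

When $\gamma>0$, a function with bounded energy can be arbitrarily large on a small set. The next lemma removes these values.

\begin{lemma}[Removal of large values]\label{lemma:large}
Let $\lambda_n\to\lambda_*$, and let $\{u_n\}$ be locally bounded in measure, with $\sup_nF_{\lambda_n}(u_n,\Omega)<+\infty$. Let $U\Subset\Omega$ be open, and let $e_n(H)$ be the $\nu_{\lambda_n}$-measure of the pairs in $E_{\lambda_n}(u_n,\Omega)$ with $h\in\A_H$.

Then there is a constant $C_1$ with the following property. For every small $H>0$ there exist $s>0$ and functions $\ut_n:U\to\R^d$ such that $\ut_n-u_n\to 0$ in measure and, for $n$ large,
\begin{gather}
F_{\lambda_n}(\ut_n,U)\leq F_{\lambda_n}(u_n,\Omega)+C_1e_n(H),\label{th:large1}\\
\|(|\ut_n|-s)_+\|_{L^p(U)}\leq C_1H^k,\label{th:large2}\\
\int_{\A_H}\frac{dh}{|h|^N}\int_{U_h}|R^k_h\ut_n|^p\,dx\leq C_1.\label{th:large3}
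\end{gather}
\end{lemma}

\begin{proof}
Let $H$ be so small that the closed $kH$-neighborhood $U'$ of $U$ lies in $\Omega$. We choose $s$ such that $Z_n:=U'\cap\{|u_n|>2^{-k}s\}$ has measure at most $|\A_H|/(2k)$ for every $n$. For $x\in U$ and $1\leq i\leq k$, the vectors $h$ with $x+ih\in Z_n$ have measure at most $|Z_n|$. Hence, for every $x\in U$,
\begin{equation}\label{est:half}
|\Delta^k_hu_n(x)|\geq|u_n(x)|-s\qquad\mbox{for at least half of the vectors }h\in\A_H.
\end{equation}

If $\gamma\leq-1$, we take $\ut_n:=u_n$. For $n$ large and $h\in\A_H$ we have $|R^k_hu_n|\leq T_{\lambda_n}u_n+1$. So (\ref{th:large3}) follows from (\ref{est:key}), and (\ref{th:large2}) from (\ref{est:key}) and (\ref{est:half}).

If $\gamma>0$, we set $\theta_n:=\lambda_nH^{\gamma/p}\to+\infty$ and
$$M_n:=2H^k\theta_n,\qquad Y_n:=\{x\in U:|u_n(x)|>M_n\}.$$
We define $\ut_n$ to be $0$ on $Y_n$ and $u_n$ elsewhere. If $x\in Y_n$ and $n$ is large, the pairs in (\ref{est:half}) are visible for $u_n$. Therefore $\theta_n^p|Y_n|\leq Ce_n(H)$, and in particular $|Y_n|\to 0$.

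Consider a pair that is visible for $\ut_n$ but not for $u_n$. One of its points $x+ih$ lies in $Y_n$, and $|h|\leq 4H$ because $|\Delta^k_h\ut_n|\leq 2^kM_n$. All such pairs have measure at most $C\theta_n^p|Y_n|$, which proves (\ref{th:large1}).

For the vectors in (\ref{est:half}) we have
$$(|\ut_n(x)|-s)_+\leq\min\{|\Delta^k_hu_n(x)|,M_n\}\leq CH^k\,T_{\lambda_n}u_n(x,h),$$
so that (\ref{est:key}) gives (\ref{th:large2}). Finally, the bound $|\ut_n|\leq M_n$ implies $|R^k_h\ut_n|\leq C\,T_{\lambda_n}\ut_n$ for $h\in\A_H$. Thus (\ref{th:large3}) follows from (\ref{est:key}) and (\ref{th:large1}).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\pt{Compactness}

Let $U_0\Subset U\Subset\Omega$. We apply Lemma~\ref{lemma:large} with $H$ small, and we choose a smooth probability density $\eta\leq CH^{-N}$ supported in $\A_H$. On $U_0$ we set
$$v_n(x):=\ut_n(x)-(-1)^k\int\Delta^k_h\ut_n(x)\,\eta(h)\,dh.$$
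The term $\ut_n(x)$ cancels, so $v_n$ is the convolution of $\ut_n$ with a fixed smooth kernel. By (\ref{th:large2}), a tail of $\{v_n\}$ is relatively compact in $L^p(U_0)$. By (\ref{th:large3}), for $n$ large, $\|\ut_n-v_n\|_{L^p(U_0)}^p\leq CC_1H^{kp}$.

Since $\ut_n-u_n\to 0$ in measure and $H$ is arbitrary, $\{u_n\}$ is totally bounded for convergence in measure on $U_0$. A diagonal argument completes the proof.

\pt{Estimate from below}

Passing to a subsequence, we can assume that $u_n\to u$ almost everywhere and $F_{\lambda_n}(u_n,\Omega)\to\ell<+\infty$. From (\ref{th:large2}) and Fatou's lemma we obtain $u\in L^p_\loc(\Omega)$. For almost every pair with $x\in\Omega_h$ we have $T_{\lambda_n}u_n(x,h)\to|R^k_hu(x)|$, so (\ref{est:key}) implies
$$\int_{\A_H}\frac{dh}{|h|^N}\int_{\Omega_h}|R^k_hu|^p\,dx\leq k^2\,2^{|\gamma|+1}\ell\qquad\forall H>0.$$
Let $U\Subset\Omega$. By Jensen's inequality, the mollifications $u_\ep$ satisfy the same bound with $U$ in place of $\Omega_h$, when $\ep$ and $H$ are small. Letting $H\to 0$ in polar coordinates we get
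$$\log 2\int_U\phi(\nabla^ku_\ep)\,dx\leq k^2\,2^{|\gamma|+1}\ell.$$
Since $\phi^{1/p}$ is a norm, we conclude by lower semicontinuity as $\ep\to 0$, and then by letting $U$ increase to $\Omega$.\qed

\section{The cell problem}\label{sec:cell}

We begin with some elementary properties. The functional $F_\lambda$ does not change if we add a polynomial of degree less than $k$, and it satisfies
\begin{gather}
F_{c\lambda}(cu,\Omega)=c^pF_\lambda(u,\Omega),\qquad F_{\lambda r^{\gamma/p}}\big(r^{-k}u(r\,\cdot),\Omega/r\big)=r^{-N}F_\lambda(u,\Omega),\label{eqn:scaling}\\
\frac{F_{\lambda+\lambda'}(u\pm v,\Omega)}{(\lambda+\lambda')^p}\leq\frac{F_\lambda(u,\Omega)}{\lambda^p}+\frac{F_{\lambda'}(v,\Omega)}{(\lambda')^p}.\label{est:split}
\end{gather}
The same is true for $G_\lambda$. In particular, (\ref{defn:f}) does not change if the level $1$ is replaced by any $\lambda>0$, and $f$ is positively $p$-homogeneous. For every unit vector $\sigma$ and every $s\geq 0$,
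\begin{equation}\label{eqn:ray}
\int_{\{r>0\,:\,t_\lambda(r\sigma)<s\}}t_\lambda(r\sigma)^p\,\frac{dr}{r}=\frac{s^p}{|\gamma|}.
\end{equation}
Hence $G_\lambda(P_A,B)=|B|\,\phi(A)/|\gamma|$, and $f\leq\phi/|\gamma|$. From (\ref{est:split}) we deduce that
$$f(A+A')\leq(1-\ep)^{-p}f(A)+\ep^{-p}\phi(A')/|\gamma|\qquad\forall\ep\in(0,1),$$
which implies that $f$ is continuous.

We split $G_\lambda=G_\lambda^{\leq H}+G_\lambda^{>H}$ according to the size of $|h|$. We call $v$ \emph{regular} if $v\in C^\infty(\R^N;\R^d)$ and $\nabla^kv$ is bounded.

\begin{lemma}[Long steps and regular functions]\label{lemma:long}
Let $B$ be a bounded Borel set, let $v$ be regular, let $w_n\in L^p_\loc(\R^N;\R^d)$, and let $\lambda_n\to\lambda_*$. Then for every $H>0$
\begin{gather}
\limsup_{n\to+\infty}G^{>H}_{\lambda_n}(v+w_n,B)\leq CH^{-kp}\limsup_{n\to+\infty}\,\sup_{y\in\R^N}\|w_n\|^p_{L^p(y+B)},\label{th:long}\\
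\limsup_{n\to+\infty}G_{\lambda_n}(v,B)\leq C\int_B|\nabla^kv|^p\,dx.\label{th:regular}
\end{gather}
\end{lemma}

\begin{proof}
If $\gamma<0$, all the pairs with $x\in B$ and $|h|>H$ have total measure $C|B|\lambda_n^pH^\gamma\to 0$. If $\gamma>0$ and $n$ is large, then $t_{\lambda_n}(h)\geq 2\|\nabla^kv\|_\infty$ for $|h|>H$. Thus $t_{\lambda_n}(h)\leq 2|R^k_hw_n(x)|$ on visible pairs, and (\ref{th:long}) follows by integration.

By (\ref{eqn:ray}), for every $\lambda$ we have $G^{\leq H}_\lambda(v,B)\leq C\int_B\sup_{|y-x|\leq kH}|\nabla^kv(y)|^p\,dx$. We add (\ref{th:long}) with $w_n=0$ and let $H\to 0$.
\end{proof}

The next lemma is the second application of (\ref{est:key}). What matters is that the constant in front of $F_\lambda$ does not depend on $\delta$.

\begin{lemma}[Differences of lower order]\label{lemma:Marchaud}
Let $V$ be open, let $K\subseteq V$ be compact, and let $\delta\in(0,1)$. Let $H>0$ be small enough, depending on $\delta$ and $\dist(K,\R^N\setminus V)$. Then for every $\lambda>0$ and every $w\in L^p(V;\R^d)$ the set
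$$W:=\Big\{(x,h):x\in K,\ 0<|h|\leq H,\ \sum_{m=0}^{k-1}|R^m_hw(x)|>\delta\,t_\lambda(h)\Big\}$$
satisfies
$$\nu_\lambda(W)\leq CF_\lambda(w,V)+C\delta^{-p}H^{-kp}\|w\|^p_{L^p(V)}.$$
\end{lemma}

\begin{proof}
We assume that $H\leq\delta$ and $kH<\dist(K,\R^N\setminus V)$. For $x\in K$ and $h\in\A_H$ we define $h_j$ and $t_j$ as in section~\ref{sec:dyadic}, and we set
$$a_j:=\sum_{m=0}^{k-1}|R^m_{h_j}w(x)|,\qquad b_j:=\sum_{i=0}^k|R^k_{h_j}w(x+ih_j)|,\qquad b_j^*:=\sum_{i=0}^kT_\lambda w(x+ih_j,h_j),$$
where $b_j$ and $b_j^*$ are used only for $j\geq 1$. Below, integrals and norms refer to the measure $dx\,dh/|h|^N$ on $K\times\A_H$. With this convention,
$$\nu_\lambda(W)=\iint\Sigma,\qquad\mbox{where}\qquad\Sigma:=\sum_{j\,:\,a_j>\delta t_j}t_j^p.$$

\pt{Pointwise estimate}

From $\Delta_{2h}=2\Delta_h+\Delta_h^2$ we obtain
$$R^m_{2h}w=R^m_hw+\sum_{i=1}^m\binom{m}{i}2^{-i}|h|^{-m}\Delta_h^{m+i}w.$$
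We use this with step $h_j$ and $m<k$. The terms with $m+i<k$ are bounded by $C|h_j|a_j$. In the other terms we write $\Delta^{m+i}=\Delta^{m+i-k}\Delta^k$, and we bound them by $C|h_j|b_j$. Therefore
$$a_j\leq a_{j-1}+C|h_j|(a_j+b_j)\qquad\forall j\geq 1.$$
For $H$ small we have $\prod_{j\geq 1}(1-C|h_j|)\geq 1/2$, and hence
\begin{equation}\label{est:aj}
a_j\leq 2a_0+C_0\sum_{l=1}^j|h_l|\,b_l,
\end{equation}
where $C_0$ depends only on $k$.

Let $S:=2a_0+C_0\sum_{l\geq 1}|h_l|\,b_l^*$. Applying (\ref{est:key}) at scale $2^{-l}H$, we find $\|b_l^*\|_p^p\leq CF_\lambda(w,V)$ for every $l$. By Minkowski's inequality,
\begin{equation}\label{est:S}
\|S\|_p^p\leq CH^{-kp}\|w\|^p_{L^p(V)}+CH^pF_\lambda(w,V).
\end{equation}
Since $\{t_j\}$ is a geometric sequence, we also have $\sum_{j\,:\,t_j<s}t_j^p\leq Cs^p$ for every $s\geq 0$.

\pt{Case $\gamma\leq-1$}

Here $b_l\leq b_l^*+(k+1)t_l$, and $t_l\leq t_j$ for $l\leq j$. So (\ref{est:aj}) gives $a_j\leq S+\delta t_j/2$ when $H$ is small. The indices that contribute to $\Sigma$ then satisfy $t_j<2S/\delta$, and therefore $\Sigma\leq C(S/\delta)^p$.

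\pt{Case $\gamma>0$}

Let $J\geq 1$ be the first index for which one of the pairs $(x+ih_J,h_J)$, with $0\leq i\leq k$, is visible for $w$. If there is none, we set $J:=+\infty$ and $t_J:=0$. For $1\leq l<J$ we have $b_l=b_l^*$, so $a_j\leq S$ for $j<J$. Since $\{t_j\}$ is decreasing,
$$\Sigma\leq C(S/\delta)^p+Ct_J^p.$$
Summing over the possible values of $J$ and $i$, as in the proof of Proposition~\ref{prop:average}, we get $\iint t_J^p\leq(k+1)F_\lambda(w,V)$.

In both cases the conclusion follows from (\ref{est:S}), because $H\leq\delta$.
\end{proof}

Now we can modify boundary values. For an open cube $Q$ and a small $\rho>0$ we set
$$Q_\rho:=\{x\in Q:\dist(x,\partial Q)>\rho\},\qquad V_\rho:=Q_\rho\setminus\overline{Q_{6\rho}},$$
and we fix $\varphi\in C^\infty_c(Q_{3\rho})$ with $0\leq\varphi\leq 1$ and $\varphi=1$ on $Q_{4\rho}$.

\begin{prop}[Change of boundary values]\label{prop:glue}
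Given $Q$, $\rho$, $\varphi$ and $\ep\in(0,1)$, there exist $H\in(0,\rho/k)$ and $\Lambda>0$ with the following property. For every regular $v$, every sequence $\lambda_n\to\lambda_*$, and all $u_n\in L^p(Q;\R^d)$, the functions $z_n:=v+\varphi(u_n-v)$ satisfy
\begin{align*}
\limsup_{n\to+\infty}G^{\leq H}_{(1+\ep)\lambda_n}(z_n,Q)\leq{}&(1+\ep)^p\limsup_{n\to+\infty}F_{\lambda_n}(u_n,Q)+C\limsup_{n\to+\infty}F_{\lambda_n}(u_n,V_\rho)\\
&+C\int_{Q\setminus Q_{6\rho}}|\nabla^kv|^p\,dx+\Lambda\limsup_{n\to+\infty}\|u_n-v\|^p_{L^p(Q)}.
\end{align*}
\end{prop}

\begin{proof}
Let $|h|\leq H<\rho/k$. If $x\in Q_{5\rho}$, then $z_n=u_n$ on $[x,x+kh]$, and these pairs give the first term. If $x\in Q\setminus\overline{Q_{2\rho}}$, then $z_n=v$ on $[x,x+kh]$, and by (\ref{th:regular}) these pairs are covered by the third term.

It remains to consider $x\in K:=\overline{Q_{2\rho}}\setminus Q_{5\rho}$. With $w_n:=u_n-v$, the discrete Leibniz rule reads
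\begin{align*}
R^k_hz_n(x)={}&\varphi(x+kh)\,R^k_hu_n(x)+\big(1-\varphi(x+kh)\big)R^k_hv(x)\\
&+\sum_{m=0}^{k-1}\binom{k}{m}R^{k-m}_h\varphi(x+mh)\,R^m_hw_n(x).
\end{align*}
The coefficients of $R^m_hw_n$ are bounded by some $L\geq 1$ that depends only on $\varphi$ and $k$. So a pair that is visible for $z_n$ at level $(1+\ep)\lambda_n$ either is visible for $u_n$ or $v$ at level $\lambda_n$, or satisfies
$$\sum_{m=0}^{k-1}|R^m_hw_n(x)|>\frac{\ep}{2L}\,t_{2\lambda_n}(h).$$
To the latter pairs we apply Lemma~\ref{lemma:Marchaud} in $V_\rho$, at level $2\lambda_n$ and with $\delta:=\ep/(2L)$. This determines $H$ and $\Lambda$. By (\ref{est:split}),
$$F_{2\lambda_n}(w_n,V_\rho)\leq 2^pF_{\lambda_n}(u_n,V_\rho)+2^pF_{\lambda_n}(v,V_\rho),$$
and we conclude by using (\ref{th:regular}) once more.
\end{proof}

For a bounded open set $U$, let $\F(u,U)$ be the infimum of $\liminf_nF_{\lambda_n}(u_n,U)$ over all sequences $\lambda_n\to\lambda_*$ and $u_n\to u$ in $L^p(U)$. This functional is lower semicontinuous in $L^p(U)$, and it does not change if we add a polynomial of degree less than $k$. By (\ref{eqn:scaling}),
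\begin{equation}\label{eqn:F-scaling}
\F\big(c\,r^{-k}u(x_0+r\,\cdot),U\big)=c^pr^{-N}\F(u,x_0+rU)\qquad\forall c,r>0.
\end{equation}
The \emph{energy measure} of $u_n$ in $U$ is the image, under $(x,h)\mapsto x$, of the restriction of $\nu_{\lambda_n}$ to $E_{\lambda_n}(u_n,U)$. If the energy measures converge weakly* in $U$ to a finite measure $\mu$, then
\begin{equation}\label{est:mu}
\limsup_{n\to+\infty}F_{\lambda_n}(u_n,V)\leq\mu(\overline{V})\qquad\mbox{for every open set }V\Subset U.
\end{equation}

\begin{prop}[Estimate of the energy in a cube]\label{prop:cell}
Let $Q$ be an open cube, and let $A\in\T$. Let $v_i$ be smooth functions, each of which is the sum of $P_A$, a $Q$-periodic function, and a polynomial of degree less than $k$. Assume that $v_i\to u$ in $L^p(Q)$ and
\begin{equation}\label{hp:cell}
\lim_{\rho\to 0^+}\limsup_{i\to+\infty}\int_{Q\setminus Q_\rho}|\nabla^kv_i|^p\,dx=0.
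\end{equation}
Then $\F(u,Q)\geq|Q|f(A)$.
\end{prop}

\begin{proof}
Let $u_n\to u$ in $L^p(Q)$, with $F_{\lambda_n}(u_n,Q)\to\ell<+\infty$. We can assume that the energy measures converge to a finite measure $\mu$ on $Q$.

We fix $\ep$, $\rho$, $i$, and we denote by $w_n$ the $Q$-periodic extension of $\varphi(u_n-v_i)$. Up to a polynomial of degree less than $k$, the function $v_i+w_n$ is a competitor in (\ref{defn:f}). Hence
$$|Q|f(A)\leq G_{(1+\ep)\lambda_n}(v_i+w_n,Q).$$
We estimate the steps $|h|>H$ by (\ref{th:long}). The steps $|h|\leq H$ do not reach the translates of the support of $\varphi$, so Proposition~\ref{prop:glue} applies to them. Using (\ref{est:mu}) we obtain
$$|Q|f(A)\leq(1+\ep)^p\ell+C\mu(\overline{V_\rho})+C\int_{Q\setminus Q_{6\rho}}|\nabla^kv_i|^p\,dx+(\Lambda+CH^{-kp})\|u-v_i\|^p_{L^p(Q)},$$
where $\Lambda$ and $H$ do not depend on $i$. We let $i\to+\infty$, then $\rho\to 0^+$, and finally $\ep\to 0^+$. The second term vanishes in the limit because the sets $Q\setminus Q_{7\rho}\supseteq\overline{V_\rho}$ decrease to the empty set.
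\end{proof}

\section{Proof of the main result}\label{sec:main}

\subsection{The liminf inequality}

We can assume that $F_{\lambda_n}(u_n,\Omega)\to\ell<+\infty$. By Theorem~\ref{thm:lower} we know that $I_\phi(u,\Omega)$ is finite. It is enough to show that, for every open set $U\Subset\Omega$,
\begin{equation}\label{th:two}
I_f(u,U)\leq\F(u,U)\leq\ell.
\end{equation}

\pt{Reduction to convergence in $L^p$}

We apply Lemma~\ref{lemma:large} with $H=2^{-j}$. The projections of $\ut_n$ onto the ball of radius $s$ converge in $L^p(U)$ to the projection of $u$. By (\ref{th:large2}) and Fatou's lemma, the remainders for $\ut_n$ and for $u$ have norm at most $C_1H^k$. Therefore
$$\limsup_{n\to+\infty}\|\ut_n-u\|_{L^p(U)}\leq 2C_1H^k.$$
Since $\sum_je_n(2^{-j})\leq F_{\lambda_n}(u_n,\Omega)$, Fatou's lemma also shows that $\liminf_ne_n(2^{-j})\to 0$ as $j\to+\infty$. Now (\ref{th:large1}) and a diagonal choice of $n$ give $\F(u,U)\leq\ell$.

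To prove the first inequality in (\ref{th:two}), we consider any sequence that converges to $u$ in $L^p(U)$ with bounded energy, and whose energy measures converge to some $\mu$. We must show that $\mu(U)\geq I_f(u,U)$. By (\ref{est:mu}),
\begin{equation}\label{est:F-mu}
\F(u,V)\leq\mu(\overline{V})\qquad\mbox{for every open set }V\Subset U.
\end{equation}

\pt{The absolutely continuous part}

Let $Q$ be the unit cube centered at the origin, and let $A$ be the density of $\nabla^ku$ at $x_0$ with respect to the Lebesgue measure. For almost every $x_0\in U$, Lebesgue's theorem and Poincar\'e's inequality provide polynomials $q_r$ of degree less than $k$ such that
$$r^{-k}u(x_0+r\,\cdot)-q_r\to P_A\qquad\mbox{in $L^p(Q)$ as }r\to 0^+.$$
We apply Proposition~\ref{prop:cell} with $v_i:=P_A$, then lower semicontinuity, (\ref{eqn:F-scaling}) and (\ref{est:F-mu}). This gives
$$f(A)\leq\F(P_A,Q)\leq\liminf_{r\to 0^+}\frac{\mu(x_0+r\overline{Q})}{r^N}.$$
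So the Lebesgue density of $\mu$ is at least $f(A)$ almost everywhere. When $p>1$ the proof is complete.

\pt{The singular part}

Let $p=1$, let $M:=\nabla^ku$, and let $M^s$ be its singular part. We write $B_r$ for the ball of radius $r$ centered at $x_0$, and $R:=2\sqrt{N}$. For $|M^s|$-almost every $x_0\in U$ the following facts hold.

\begin{itemize}
\item By the Besicovitch differentiation theorem (see~\cite[Section~2.4]{AFP}), the densities $A$ and $\theta$ at $x_0$ of $M$ and $\mu$ with respect to $|M|$ exist and are finite. The measures $M-A|M|$ and $\mu-\theta|M|$ have total variation $o(|M|(B_r))$ in $B_r$.

\item We have $r^{-N}|M|(B_r)\to+\infty$. Hence there is a sequence $r_j\to 0^+$ along which $|M|(B_{r_j/R})/|M|(B_{r_j})$ is bounded away from zero.

\item We have $Ax^k=a\langle x,\sigma\rangle^k$ for some $a\in\R^d$ and $\sigma\in\s^{N-1}$. Indeed, Alberti's theorem~\cite{Alb} states that the polar of the singular derivative of a BV map has rank one almost everywhere. Applied to $\nabla^{k-1}u$, it shows that $A$ vanishes when its last argument is orthogonal to some $\sigma$. By symmetry the same is true for every argument.
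\end{itemize}

We claim that $\theta\geq f(A)$ at such a point. On the unit ball we consider
$$u^j(y):=\frac{r_j^{N-k}}{|M|(B_{r_j})}\,u(x_0+r_jy),$$
so that $|\nabla^ku^j|$ is a probability measure. After passing to a subsequence and subtracting polynomials of degree less than $k$, we have $u^j\to u^0$ in $L^1$ and $|\nabla^ku^j|\to\tau$ weakly*, with $\nabla^ku^0=A\tau$. The measure $\tau$ is positive on the closed ball of radius $1/R$.

We choose a cube $Q$ that contains this closed ball, is compactly contained in the unit ball, has a face orthogonal to $\sigma$, and satisfies $\tau(\partial Q)=0$. By lower semicontinuity, (\ref{eqn:F-scaling}) and (\ref{est:F-mu}),
\begin{equation}\label{est:sing}
\F(u^0,Q)\leq\lim_{j\to+\infty}\frac{\mu(x_0+r_j\overline{Q})}{|M|(B_{r_j})}=\theta\,\tau(Q).
\end{equation}

We take coordinates in which $Q=(\alpha,\beta)\times Q'$ and $y_1=\langle y,\sigma\rangle$. In $Q$ the function $\nabla^{k-1}u^0$ depends only on $y_1$. Hence $\tau$ is the product of a finite measure $\tau'$ on $(\alpha,\beta)$ and the Lebesgue measure on $Q'$. Moreover $u^0=a\,g(y_1)+q$, where $g$ is the $k$-fold primitive of $\tau'$ starting from $\alpha$, and $q$ is a polynomial of degree less than $k$.

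We approximate $\tau'$ weakly* by non-negative functions in $C^\infty_c((\alpha,\beta))$ with the same mass. Let $g_i$ be the $k$-fold primitives, starting from $\alpha$, of their periodic extensions. The functions $v_i:=a\,g_i(y_1)+q$ converge to $u^0$ in $L^1(Q)$. They satisfy (\ref{hp:cell}) because no mass is lost in the limit. Since $g_i^{(k)}$ is periodic with mean $\tau(Q)/|Q|$, they have the form required in Proposition~\ref{prop:cell}, with tensor $A\tau(Q)/|Q|$. Therefore
$$\F(u^0,Q)\geq\tau(Q)f(A).$$
Together with (\ref{est:sing}) this proves the claim.

We have bounded $\mu$ from below by two mutually singular measures whose masses add up to $I_f(u,U)$. This proves (\ref{th:two}).\qed

\subsection{The limsup inequality}

\pt{Polynomials}

Given $A\in\T$ and $\ep\in(0,1)$, we choose a competitor $w$ in (\ref{defn:f}) with value at most $f(A)+\ep$, and we set
$$w_\lambda(x):=r^kw(x/r),\qquad r:=\lambda^{-p/\gamma}.$$
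As $\lambda\to\lambda_*$ we have $r\to 0$, so $w_\lambda\to 0$ in $L^p_\loc(\R^N)$. By (\ref{eqn:scaling}), the measure $G_\lambda(P_A+w_\lambda,\cdot)$ is periodic, its period tends to zero, and its mean density is at most $f(A)+\ep$. Hence
\begin{equation}\label{est:periodic}
\limsup_{\lambda\to\lambda_*}F_\lambda(P_A+w_\lambda,U)\leq(f(A)+\ep)|U|
\end{equation}
for every bounded open set $U$ with $|\partial U|=0$. Comparing with Theorem~\ref{thm:lower}, we obtain $f\geq c_{k,\gamma}\phi$.

\pt{Smooth functions}

Let $\F^+$ be the Gamma-limsup of $F_\lambda(\cdot,\Omega)$ in $L^p(\Omega)$, and let $u\in C^\infty_c(\R^N;\R^d)$. Let $Q^1,\ldots,Q^m$ be the cubes of a grid that meet $\Omega$, and let $A_i$ be the value of $\nabla^ku$ at the center of $Q^i$. We take the grid so fine that $|\nabla^ku-A_i|\leq\ep^2$ in $Q^i$.

Let $w^i_\lambda$ be the family constructed above for $A_i$. We write $u+w^i_\lambda=(P_{A_i}+w^i_\lambda)+(u-P_{A_i})$ and use (\ref{est:split}) with levels $\lambda$ and $\ep\lambda$. By (\ref{est:periodic}) and (\ref{th:regular}),
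$$\limsup_{\lambda\to\lambda_*}F_{(1+\ep)\lambda}(u+w^i_\lambda,U)\leq(1+\ep)^p\big(f(A_i)+C\ep\big)|U|,$$
both for $U=Q^i$ and for its layer $U=V_\rho$.

Let $\varphi_i$ be the translates of one cut-off function as in Proposition~\ref{prop:glue}, and set
$$z_\lambda:=u+\sum_{i=1}^m\varphi_iw^i_\lambda.$$
Then $z_\lambda-u\to 0$ in $L^p(\R^N)$. At level $(1+\ep)^2\lambda$, the steps $|h|>H$ are negligible by (\ref{th:long}). A step $|h|\leq H$ that starts in $Q^i$ does not reach the supports of the other cut-off functions. So we can apply Proposition~\ref{prop:glue} in each cube, with $v:=u$ and level $(1+\ep)\lambda$. The terms that involve the layers vanish as $\rho\to 0^+$, and we find
$$\F^+(u)\leq(1+\ep)^{2p}\sum_{i=1}^m\big(f(A_i)+C\ep\big)|Q^i|.$$
We now refine the grid and then let $\ep\to 0^+$. Since $f$ is continuous and $|\partial\Omega|=0$, we obtain $\F^+(u)\leq I_f(u,\Omega)$.

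\pt{Conclusion}

Let $I_f(u,\Omega)<+\infty$. Since $\Omega$ is bounded and Lipschitz, the standard approximation theorems provide $u_n\in C^\infty_c(\R^N;\R^d)$ with the following properties. If $p>1$, then $u_n\to u$ in $W^{k,p}(\Omega)$. If $p=1$, then $u_n\to u$ in $L^1(\Omega)$ and $|\nabla^ku_n|(\Omega)\to|\nabla^ku|(\Omega)$.

In both cases $I_f(u_n,\Omega)\to I_f(u,\Omega)$. For $p=1$ this is Reshetnyak's theorem~\cite[Theorem~2.39]{AFP}: the integral of a continuous $1$-homogeneous function of a vector measure is continuous under weak* convergence together with convergence of the total variations.

Since $\F^+$ is lower semicontinuous, $\F^+(u)\leq I_f(u,\Omega)$. In view of the liminf inequality, this proves the second statement of Theorem~\ref{thm:main}.\qed

\end{document}
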